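# Spectral flats in cotangent bundles: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed Riemannian manifold, we show that the Hamiltonian diffeomorphism group of the unit codisk bundle and the Hamiltonian orbit of any cotangent fiber both contain an isometric copy of an infinite-dimensional normed space, with respect to the spectral metric. This includes the two main theorems of Feng–Zhang [FZ24]. One argument covers both cases. It compares a Hamiltonian with a V-shaped one, using continuation maps and the classical non-vanishing of symplectic and wrapped Floer cohomology.

## 1. Introduction

### 1.1. Main results

Let $(W,\omega=d\theta)$ be a connected Liouville domain. A Hamiltonian $H$ supported in the interior of $W$ defines a vector field by $\omega(\cdot,X_H)=dH$, with flow $\phi_H^t$. The time-one maps form the group $\mathrm{Ham}(W,\omega)$. Floer theory, always over $\mathbb Z_2$ here, assigns to $H$ the spectral invariant $c(1_W,H)$ of the unit. If $\overline H$ generates the inverse flow, the spectral norm and metric are
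$$\gamma(\phi_H^1)=c(1_W,H)+c(1_W,\overline H),\qquad d_\gamma(\phi,\psi)=\gamma(\phi^{-1}\psi),$$
see [FS07]. We measure the size of such a metric space as follows.

**Definition 1.1.** Let $\mathbb R^\infty$ be the space of finitely supported real sequences. A metric space $(M,d)$ contains a *rank-$\infty$ quasi-flat* if there are a map $\Phi:\mathbb R^\infty\to M$ and constants $A\ge1$, $B\ge0$ such that
$$A^{-1}\|a-b\|_\infty-B\le d(\Phi(a),\Phi(b))\le A\|a-b\|_\infty+B$$
for all $a,b$. It contains a *rank-$\infty$ flat* if one can take $A=1$ and $B=0$.

Throughout, $(N,g)$ is a closed Riemannian manifold of positive dimension and $D_g^*N$ is its unit codisk bundle.

**Theorem A.** *For every $(N,g)$, the space $(\mathrm{Ham}(D_g^*N,\omega_{\rm can}),d_\gamma)$ contains a rank-$\infty$ flat.*

In [FZ24, Theorem A], a quasi-flat is obtained when $g$ has no non-constant contractible closed geodesic.

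In the relative case, let $L\subset W$ be an admissible Lagrangian (Definition 2.1), such as a fiber $F_x\subset D_g^*N$. Let $\mathcal L(L)$ be its orbit under $\mathrm{Ham}(W,\omega)$. Wrapped Floer theory gives an invariant $\ell(1_L,H)$ and, by [Gon24], a metric on $\mathcal L(L)$:
$$\gamma(\phi_H^1(L))=\ell(1_L,H)+\ell(1_L,\overline H),\qquad \delta_\gamma(\phi(L),\psi(L))=\gamma(\phi^{-1}\psi(L)).$$

**Theorem B.** *For every $(N,g)$ and every $x\in N$, the space $(\mathcal L(F_x),\delta_\gamma)$ contains a rank-$\infty$ flat.*

In [FZ24, Theorem B], a quasi-flat is obtained under conditions on the Morse indices of the geodesics between two points. Feng and Zhang later removed the hypotheses of both theorems in [FZ25]. So the contribution of this paper is the proof, not the statements.

Both theorems follow from one formula. Let $r$ be the Liouville coordinate, so that $W=\{r\le1\}$. On a cotangent bundle, $r=|p|$.

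**Theorem C.** *Let $W$ be a connected Liouville domain.*

1. *If $2c_1(W)=0$ and $\mathrm{SH}^*(W)\ne0$, then for all $h\in C_c^\infty((0,1))$,*
$$\gamma(\phi^1_{h\circ r})=\max h-\min h.$$
2. *If $L$ is admissible, $r_*$ is as in Definition 2.1, and $\mathrm{HW}^*(L)\neq0$, then for all $h\in C_c^\infty((r_*,1))$,*
$$\gamma(\phi^1_{h\circ r}(L))=\max h-\min h.$$

### 1.2. Method of proofs

The invariants $c$ and $\ell$ are defined using Hamiltonians of small slope at infinity. When $\mathrm{SH}^*$ or $\mathrm{HW}^*$ is non-zero, the unit is non-zero at every slope. The same minimax, with the opposite sign, then gives a monotone invariant $\rho(H)$ for Hamiltonians of any slope (Section 2.2). The key estimate is the following, where $r_*=0$ in the absolute case.

**Proposition 1.2.** *In either setting of Theorem C, let $H$ be an admissible Hamiltonian and $r_*<r_0<1$. Then*
$$\rho(H)\le\max_{[0,1]\times\{r=r_0\}}H.$$

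To prove it, we bound $H$ from above by a well around $\{r=r_0\}$, normalized to have its bottom at height $0$. The outer wall is convex, so its orbits have action at most $0$. There are then two steps.

- When the inner wall is low, we compare with a small Morse function whose only local minimum is at the bottom of the well. The unit has degree $0$, so $\rho\le0$.
- As the inner wall rises, the actions of its orbits stay above a fixed positive number. By continuity, $\rho$ remains at most $0$.

Several ideas here come from earlier work. The radial Hamiltonians in Theorem C are those of Usher [Ush13, Ush14]. For compactly supported $H$, Proposition 1.2 says that $\{r=r_0\}$ is heavy in the sense of Entov–Polterovich [EP09]. That statement, and its use to produce flats, are in [FZ25], which follows Sun [Sun24].

Spectral invariants built from symplectic cohomology appear in Ono–Sugimoto [OS19]. V-shaped Hamiltonians come from Cieliebak–Frauenfelder–Oancea [CFO10]. Our first step is in the spirit of Ritter's proof that Rabinowitz Floer cohomology vanishes only when $\mathrm{SH}^*$ does [Rit13, Theorem 13.3]. The second step is the classical continuity argument for action selectors, as in [Sch00].

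### 1.3. Summary of the known approaches

| Source | Conclusion | Route |
|---|---|---|
| [FZ24] | Quasi-flats for some $(N,g)$ | Boundary depth is at most $\gamma$, by filtered products as in [KS21]; then Usher's estimates of boundary depth |
| [Mai22], [Gon24] | Unboundedness if $\mathrm{SH}^*\ne0$, resp. $\mathrm{HW}^*\ne0$ | Computation of spectral invariants of Hamiltonians constant on the skeleton |
| [FZ25] | Quasi-flats under the same non-vanishing hypotheses | Heaviness of the skeleton, from the previous row; then a transfer of heaviness to the hypersurfaces |
| This paper | Flats under the same non-vanishing hypotheses | One comparison with a V-shaped Hamiltonian |

A second route in [FZ25] passes through symplectic cohomology with supports and [OS19]. The proof below needs none of these intermediate results. It makes no use of boundary depth, filtered products, heaviness of the skeleton, or indices of geodesics. Its only input beyond the basic construction of Floer theory is the classical Theorem 2.2, which [FZ25] also uses for cotangent bundles.

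## 2. Ingredients from Floer theory

### 2.1. Hamiltonian and wrapped Floer cohomology

Let $\widehat W$ be the completion of $W$, with $r=0$ on the skeleton. On $\{r>0\}\cong(0,\infty)\times\partial W$ we have $\theta=r\alpha$, where $\alpha=\theta|_{\partial W}$.

**Definition 2.1.** A connected Lagrangian $L\subset W$ with non-empty Legendrian boundary $\partial L=L\cap\partial W$ is *admissible* if $2c_1(W,L)=0$ and $\theta|_L=dk_L$, where $k_L$ vanishes near $\partial L$. We write $\widehat L$ for its conical extension. We fix $r_*\in[0,1)$ such that, on $\{r>r_*\}$, $\widehat L$ is the cone over $\partial L$ and $k_L=0$.

We treat two cases at once.

- *Absolute case.* Put $X=\widehat W$ and $r_*=0$. Hamiltonians are 1-periodic in time, and an *orbit* is a contractible 1-periodic orbit. Let $\mathcal T$ be the set of periods of closed Reeb orbits.
- *Relative case.* Put $X=\widehat L$. An *orbit* is a time-one chord from $\widehat L$ to itself that is trivial in $\pi_1(\widehat W,\widehat L)$. Let $\mathcal T$ be the set of periods of Reeb chords of $\partial L$.

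In both cases $\mathcal T$ is closed and nowhere dense, and we can fix $T_0>0$ with $\mathcal T\subset[T_0,\infty)$. The action of an orbit $x$ is
$$\mathcal A_H(x)=\int_0^1H_t(x(t))\,dt-\int x^*\theta+k_L(x(1))-k_L(x(0)),$$
where the last two terms are omitted in the absolute case.

Where $H=h(r)$ and $r>r_*$, the field $X_H$ is $h'(r)$ times the Reeb field. An orbit $x$ in such a region therefore stays on one level of $r$, and there
$$\mathcal A_H(x)=h(r)-rh'(r),\qquad |h'(r)|\in\{0\}\cup\mathcal T.\tag{1}$$

Call $H$ *admissible* if $H=\mu_Hr+\text{const}$ on $\{r\ge1\}$, with *slope* $\mu_H\in(0,\infty)\setminus\mathcal T$. By (1), all its orbits lie in $W$. We use the following standard facts; see [Rit13, §§2–6], [AbS10], [FS07] and [Gon24].

**(F1) The complex.** The orbits of a non-degenerate admissible $H$ generate a finite-dimensional $\mathbb Z$-graded cochain complex $\mathrm{CF}^*(H)$, whose differential increases action. The degree of a non-degenerate orbit is unchanged by small perturbations of $H$. Every admissible Hamiltonian is a $C^\infty$-limit of non-degenerate ones that agree with it on $\{r\ge1\}$.

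**(F2) Continuation.** If $H,K$ are non-degenerate and $\mu_H\le\mu_K$, there is a degree-preserving chain map $\mathrm{CF}^*(H)\to\mathrm{CF}^*(K)$, canonical on cohomology. Given $\eta>0$, it can be chosen so that an orbit $y$ occurs in the image of an orbit $x$ only if
$$\mathcal A_K(y)\ge\mathcal A_H(x)+\inf(K-H)-\eta.$$
This is the energy estimate for a small perturbation of the linear homotopy.

**(F3) The unit.** The PSS images $e_H\in\mathrm{HF}^0(H)$ of $1\in H^0(X)$ are preserved by continuation. They represent the unit of the ring $\mathrm{SH}^*(W)$, respectively $\mathrm{HW}^*(L)$. Hence, if this ring is non-zero, then $e_H\neq0$ for every $H$.

**(F4) Small Morse functions.** Let $G:\widehat W\to\mathbb R$ be smooth and equal to $r$ on $\{r\ge r'\}$ for some $r'\in(r_*,1)$. Suppose that $G|_X$ is Morse and that $dG=0$ at its critical points. For small $\varepsilon>0$, the orbits of $\varepsilon G$ are exactly the constant ones at these points. They are non-degenerate, and their degrees are their Morse indices for $G|_X$.

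For cotangent bundles we also need the next theorem, of which we use only the last sentence.

**Theorem 2.2** ([Vit99], [AS06]; see also [Abo15], [Rit13]). *Let $N$ be closed and connected, of dimension $n$, with free loop space $\Lambda N$ and based loop space $\Omega_xN$. Over $\mathbb Z_2$,*
$$\mathrm{SH}^*(D_g^*N)\cong H_{n-*}(\Lambda N),\qquad \mathrm{HW}^*(F_x)\cong H_{-*}(\Omega_xN).$$
*In particular, both are non-zero.*

### 2.2. The spectral invariant at arbitrary slope

From now on we work in either setting of Theorem C, so that $e_H\ne0$ for all $H$. For a non-zero cochain $y$, let $\mathcal A_H(y)$ be the least action of an orbit occurring in $y$. For non-degenerate admissible $H$, set
$$\rho(H)=\max\{\mathcal A_H(y)\;:\;y\in\mathrm{CF}^0(H),\ dy=0,\ [y]=e_H\}.$$
The set of such $y$ is finite and non-empty, and it does not contain $0$. So $\rho(H)$ is the action of an orbit of degree $0$.

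**Lemma 2.3.** *The function $\rho$ extends to all admissible Hamiltonians, with the following properties.*

*(a) If $\mu_H\le\mu_K$, then $\rho(K)\ge\rho(H)+\inf(K-H)$. In particular, $|\rho(K)-\rho(H)|\le\sup|K-H|$ when the slopes agree.*

*(b) The number $\rho(H)$ is the action of an orbit of $H$ that is either degenerate or of degree $0$.*

*Proof.* For non-degenerate $H$ and $K$, apply the map of (F2) to a cocycle realizing $\rho(H)$. By (F3) the image represents $e_K$, and letting $\eta\to0$ gives (a).

For general $H$, take $H_j\to H$ as in (F1). By the case just proved, $\rho(H_j)$ converges to a limit independent of the sequence. Call this limit $\rho(H)$. Then (a) passes to the limit.

For (b), choose orbits $x_j$ of $H_j$ of degree $0$ and action $\rho(H_j)$. They lie in the compact set $W$, so a subsequence converges to an orbit $x$ of $H$ with action $\rho(H)$. If $x$ is non-degenerate, it has degree $0$ by (F1). ∎

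### 2.3. Compactly supported Hamiltonians

Fix a smooth $E:\widehat W\to[0,\infty)$ equal to $r$ on $\{r\ge1\}$. For small $\varepsilon>0$, the orbits of $\varepsilon E$ lie in $W$ and have speed $O(\varepsilon)$. Lemma 2.3(b) thus gives
$$\rho(\varepsilon E)=O(\varepsilon).\tag{2}$$

Let $H$ be supported in the interior of $W$. Write $\sigma(H)$ for $c(1_W,H)$ in the absolute case and for $\ell(1_L,H)$ in the relative case. As in [FZ24, §2], these are defined with the filtration $-\mathcal A$. That is, $\sigma(H)$ is the limit of $-\rho(\widehat H)$ over non-degenerate admissible $\widehat H$ whose slope $\varepsilon$ tends to $0$ and which tend to $H$ on $W$.

The difference $\widehat H-(H+\varepsilon E)$ is constant on $\{r\ge1\}$, so it tends to $0$ uniformly on $\widehat W$. By Lemma 2.3(a),
$$\sigma(H)=-\lim_{\varepsilon\to0^+}\rho(H+\varepsilon E).\tag{3}$$

## 3. Proofs

### 3.1. Proof of Proposition 1.2

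By Lemma 2.3(a), adding a constant to $H$ adds the same constant to $\rho(H)$. It is therefore enough to assume $H<0$ on $\{r=r_0\}$ and prove $\rho(H)\le0$. Choose
$$r_*<r_1<r_2<r_0<r_3<r_4<1$$
so that $H<0$ on $\{r_1\le r\le r_4\}$. Take two smooth functions on $[0,\infty)$.

- The *inner wall* $u$ equals $1$ on $[0,r_1]$, has $u'<0$ on $(r_1,r_2)$, and vanishes on $[r_2,\infty)$.
- The *outer wall* $v$ is convex, vanishes on $[0,r_3]$, and is affine of positive slope $\mu$ on $[r_4,\infty)$.

Then $v\ge0$ and $v(r_4)>0$. After multiplying $v$ by a suitable large constant, we have $\mu\ge\mu_H$, $\mu\notin\mathcal T$, and $v(r)\ge H$ on $\{r\ge r_4\}$. Convexity gives
$$v(r)-rv'(r)\le v(0)=0.\tag{4}$$

Consider the non-negative admissible Hamiltonians
$$K_s=s\,u(r)+v(r),\qquad s>0.$$
For large $s$ we have $H\le K_s$ everywhere, so $\rho(H)\le\rho(K_s)$. It remains to show that $\rho(K_s)\le0$ for all large $s$.

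**Step 1: $\rho(K_{s_0})\le0$ for some $s_0>0$.**

The manifold $X\cap\{r\le r_3\}$ is compact and connected. It carries a Morse function that equals $r$ near the boundary and has exactly one local minimum $z$, of value $0$. This is the usual cancellation of critical points of index $0$ [Mil65, §8]. Composing with a diffeomorphism supported in the interior, we arrange that $r(z)=r_0$.

Extend this function to $G:\widehat W\to[0,\infty)$ so that $G=r$ on $\{r\ge r_3\}$, $G>0$ away from $z$, and $dG=0$ at the critical points of $G|_X$. In the relative case, this is done with a tubular neighborhood of $X$ and a partition of unity.

Choose $\varepsilon>0$ so small that (F4) applies and $\mu+\varepsilon\notin\mathcal T$, and put
$$K=\varepsilon G+v(r).$$
The flow of $K$ preserves $\{r=r_3\}$, so its orbits are of two kinds.

- In $\{r<r_3\}$ we have $K=\varepsilon G$. By (F4) the orbits here are non-degenerate, and the only one of degree $0$ is $z$. Its action is $0$.
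- In $\{r\ge r_3\}$ we have $K=\varepsilon r+v(r)$. By (1) and (4), every orbit here has action $v(r)-rv'(r)\le0$.

Lemma 2.3(b) gives $\rho(K)\le0$.

Since $G$ is positive on the compact set $\{r\le r_2\}$, there is $s_0>0$ with $s_0u(r)\le\varepsilon G$ on $\widehat W$. Thus $K_{s_0}\le K$, and $K_{s_0}$ has the smaller slope. By Lemma 2.3(a), $\rho(K_{s_0})\le0$.

**Step 2: $\rho(K_s)\le0$ for all $s\ge s_0$.**

Let $s\ge s_0$. The orbits of $K_s$ are of three kinds.

- In $\{r\le r_1\}$ they are constant, with action $s\ge s_0$.
- In $\{r_1<r<r_2\}$ we have $su'(r)<0$. By (1), an orbit here satisfies $|su'(r)|\ge T_0$, so its action is $su(r)+r|su'(r)|\ge r_1T_0$.
- In $\{r\ge r_2\}$ their action is at most $0$, by (1) and (4).

So no orbit of $K_s$ has action in $(0,\delta)$, where $\delta=\min\{s_0,r_1T_0\}$ does not depend on $s$. By Lemma 2.3, the function $s\mapsto\rho(K_s)$ is continuous on $[s_0,\infty)$ and avoids $(0,\delta)$. It is at most $0$ at $s_0$, hence at most $0$ on the whole interval. ∎

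**Remark 3.1.** For a cotangent fiber, $X\cong\mathbb R^n$, and one can choose $G|_X$ with $z$ as its only critical point. Then every orbit of $K$ has action at most $0$, so Theorem B does not even need the grading.

### 3.2. Proof of Theorem C

Let $h\in C_c^\infty((r_*,1))$ and $r_0\in(r_*,1)$. For small $\varepsilon>0$, Lemma 2.3(a) and Proposition 1.2 give
$$\min h+\rho(\varepsilon E)\;\le\;\rho(h\circ r+\varepsilon E)\;\le\;h(r_0)+\varepsilon\max_WE.$$
Choose $r_0$ with $h(r_0)=\min h$ and let $\varepsilon\to0$. By (2) and (3),
$$\sigma(h\circ r)=-\min h.$$
The inverse flow is generated by $-h\circ r$. In both cases the spectral norm is therefore
$$\sigma(h\circ r)+\sigma(-h\circ r)=\max h-\min h.\qquad∎$$

### 3.3. Proof of Theorems A and B

Suppose first that $N$ is connected, and take $W=D_g^*N$ and $L=F_x$. The vertical Lagrangian distribution is tangent to $F_x$, so $2c_1(W)=0$ and $2c_1(W,F_x)=0$. The fiber is conical and $\theta$ vanishes on it, so it is admissible with $r_*=0$. By Theorem 2.2, both parts of Theorem C apply.

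Choose $h_1,h_2,\ldots\in C_c^\infty((0,1))$ with pairwise disjoint supports, each with maximum $\frac12$ and minimum $-\frac12$. For $a\in\mathbb R^\infty$, set
$$h_a=\sum_ia_ih_i,\qquad\Psi(a)=\phi^1_{h_a\circ r}.$$
Then $\max h_a-\min h_a=\|a\|_\infty$. Functions of $r$ Poisson commute, so $\Psi(a)^{-1}\Psi(b)=\Psi(b-a)$. Theorem C now gives
$$d_\gamma(\Psi(a),\Psi(b))=\delta_\gamma\big(\Psi(a)(F_x),\Psi(b)(F_x)\big)=\|a-b\|_\infty$$
for all $a,b\in\mathbb R^\infty$.

If $N$ is disconnected, $c(1_W,\cdot)$ is the maximum of its values on the components, and $\ell(1_L,\cdot)$ depends only on the component of $x$. The same formula therefore holds. This proves both theorems. ∎

## References

[Abo15] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, in: Free Loop Spaces in Geometry and Topology, Eur. Math. Soc., 2015.

[AbS10] M. Abouzaid and P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010), 627–718.

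[AS06] A. Abbondandolo and M. Schwarz, *On the Floer homology of cotangent bundles*, Comm. Pure Appl. Math. 59 (2006), 254–316.

[CFO10] K. Cieliebak, U. Frauenfelder and A. Oancea, *Rabinowitz Floer homology and symplectic homology*, Ann. Sci. Éc. Norm. Supér. 43 (2010), 957–1015.

[EP09] M. Entov and L. Polterovich, *Rigid subsets of symplectic manifolds*, Compos. Math. 145 (2009), 773–826.

[FS07] U. Frauenfelder and F. Schlenk, *Hamiltonian dynamics on convex symplectic manifolds*, Israel J. Math. 159 (2007), 1–56.

[FZ24] Q. Feng and J. Zhang, *Spectrally-large scale geometry in cotangent bundles*, arXiv:2401.17590.

[FZ25] Q. Feng and J. Zhang, *Spectrally-large scale geometry via set-heaviness*, arXiv:2503.14961.

[Gon24] W. Gong, *The unbounded Lagrangian spectral norm and wrapped Floer cohomology*, J. Geom. Phys. 202 (2024), 105223.

[KS21] A. Kislev and E. Shelukhin, *Bounds on spectral norms and barcodes*, Geom. Topol. 25 (2021), 3257–3350.

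[Mai22] P.-A. Mailhot, *The spectral diameter of a Liouville domain*, arXiv:2205.04618.

[Mil65] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton University Press, 1965.

[OS19] K. Ono and Y. Sugimoto, *Note on (super) heavy subsets in symplectic manifolds*, 2019.

[Rit13] A. F. Ritter, *Topological quantum field theory structure on symplectic cohomology*, J. Topol. 6 (2013), 391–489.

[Sch00] M. Schwarz, *On the action spectrum for closed symplectically aspherical manifolds*, Pacific J. Math. 193 (2000), 419–461.

[Sun24] Y. Sun, *Spectral diameter of negatively monotone manifolds*, arXiv:2410.21416.

[Ush13] M. Usher, *Hofer's metrics and boundary depth*, Ann. Sci. Éc. Norm. Supér. 46 (2013), 57–128.

[Ush14] M. Usher, *Hofer geometry and cotangent fibers*, J. Symplectic Geom. 12 (2014), 619–656.

[Vit99] C. Viterbo, *Functors and computations in Floer homology with applications, I*, Geom. Funct. Anal. 9 (1999), 985–1033.
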